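\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lp}{\mathcal L_p^g}
\newcommand{\Nm}{\mathbf N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fpb}{\bar{\mathfrak p}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fN}{\mathfrak N}
\newcommand{\AJ}{\operatorname{AJ}_p}
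\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On the elliptic Stark formula for theta series in higher weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Gatti and Guitart that expresses the value in weights $(k,1,1)$ of the triple product $p$-adic $L$-function of a newform and two theta series in terms of Heegner cycles and a Stark unit. The proof takes one limit of finite sums over CM points, and it uses no $p$-adic $L$-function other than the one in the statement.
\end{abstract}
\maketitle

\section{Introduction}

The values of a $p$-adic $L$-function outside its range of interpolation often turn out to be $p$-adic logarithms of global objects. Circular units arise in this way in Leopoldt's formula, elliptic units in a formula of Katz \cite{Katz}, and Heegner cycles in the work of Bertolini, Darmon and Prasanna \cite{BDP1}.

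The Elliptic Stark Conjecture of Darmon, Lauder and Rotger \cite{DLR} predicts a formula of this kind in weights $(2,1,1)$ for the triple product $p$-adic $L$-function $\Lp$ of \cite{DR}. Gatti and Guitart \cite{GG} extended the conjecture to triples $(f,g,h)$ of weights $(k,1,1)$. Their main theorem concerns the case where $g$ and $h$ are theta series of an imaginary quadratic field in which $p$ splits. It states that
\begin{equation}\label{eq:main}
\Lp(k,1,1)=\lambda\,\frac{\AJ(Z_1)(\omega_f)\,\AJ(Z_2)(\omega_f)}{\fg(\chi_f)\log_p(u_{g_\alpha})},
\end{equation}
where $Z_1$ and $Z_2$ are Heegner cycles, $u_{g_\alpha}$ is a Stark unit, $\fg(\chi_f)$ is a Gauss sum, and $\lambda\neq0$ lies in a quadratic extension of the field of coefficients.

The proof in \cite{GG} develops the method of \cite[\S3]{DLR} and \cite{CR}. It first establishes a three variable factorization, which relates $\Lp$ to Katz's $p$-adic $L$-function and to Castella's two variable extension \cite{Cas2} of the $p$-adic $L$-function of \cite{BDP1}. It then specializes this identity with the help of Katz's functional equation and his $p$-adic Kronecker limit formula.

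The aim of this note is to prove \eqref{eq:main} without these auxiliary functions and without the three variable factorization. We keep $f$ fixed and approach $(k,1,1)$ along the single sequence
\[
(k,\ 1+4\cdot n!,\ 1+2\cdot n!),\qquad n\to\infty .
\]
Since $v^{n!}\to1$ for every $p$-adic unit $v$, no constants have to be interpolated. Along this sequence $\Lp$ is essentially a quotient $S_1S_2/S_0$ of three finite sums over CM points. The sums $S_1$ and $S_2$ come from $f$, and $S_0$ comes from the Eisenstein series $E$ of weight two and level one. The periods cancel, and one short lemma computes the limit of all three sums. The Stark unit appears because $E$ is a multiple of the logarithmic derivative of the discriminant $\Delta$.

Three substantial results are quoted, and all three also underlie \cite{GG}: Hsieh's interpolation formula, which characterizes the left-hand side of \eqref{eq:main}; the explicit Waldspurger formula; and the computation of Abel--Jacobi images in \cite{BDP1,BDP2}. No result proved in \cite{GG} is used.

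The idea of splitting the complex $L$-function and discarding factors with a nonzero algebraic limit comes from \cite{DLR}. The CM sums, and their behaviour under $p$-depletion, are those of \cite{Katz} and \cite[\S5]{BDP1}. The passage from Eisenstein series to logarithms of modular units is the idea behind Katz's limit formula, and Petersson norms of theta series were studied through derivatives of $E$ by Simard \cite{Sim}. Our contribution is to observe that these finite sums suffice, and to carry out the argument with them alone.

We state the theorem in \S\ref{sec:statement}, study the CM sums in \S\ref{sec:sums}, and give the proof in \S\ref{sec:proof}. In \S\ref{sec:general} we obtain the formula of \cite{GG} in general unbalanced weights from the same limit.

\vspace{0.15cm}
{\bf Notations.} We fix an odd prime $p$ and regard $\Qbar$ as a subfield of both $\C$ and $\C_p$. Let $K$ be an imaginary quadratic field of discriminant $-D$ and class number $h_K$ in which $p=\fp\fpb$ splits, with $\fp$ the prime induced by $\C_p$. The order of conductor $c$ is $\cO_c$, and its ideals prime to $c$ are identified with those of $\cO_K$. Hecke characters are functions on ideals, and $\psi$ has type $(a,b)$ if $\psi((z))=z^a\bar z^b$ for $z\equiv1$ modulo the conductor. We write $\psi'(\fa)=\psi(\bar\fa)$, and $\Nm$ is the norm. The symbol $L^{(M)}$ denotes an $L$-function without its Euler factors at the primes dividing $M$, and $\Gamma_\C(s)=(2\pi)^{-s}\Gamma(s)$. References to \cite{GG} follow the arXiv numbering.

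\section{The formula in weights $(k,1,1)$}\label{sec:statement}

In this section we fix the hypotheses, recall the objects that occur in \eqref{eq:main}, and state the theorem.

\subsection{Theta series}\label{sec:setting}
Let $f\in S_k(N,\chi_f)$ be a $p$-ordinary newform of weight $k\geq2$. Assume that $N$ is squarefree and prime to $D$, and fix an ideal $\fN$ with $\cO_K/\fN\simeq\Z/N\Z$. Let $g$ and $h$ be the theta series of Hecke characters $\psi_g$ and $\psi_h$ of types $(0,\ell-1)$ and $(0,m-1)$. Assume that their levels $N_g$, $N_h$ are prime to $p$ and that $\chi_f\chi_g\chi_h=1$. The theorem concerns $\ell=m=1$, but it costs nothing to allow any $\ell,m\geq1$.

Put $\alpha_g=\psi_g(\fp)$ and $\beta_g=\psi_g(\fpb)$, and likewise for $h$. Let $\alpha_f,\beta_f$ be the roots of the Hecke polynomial of $f$ at $p$, with $\beta_f=0$ if $p\mid N$. We treat
\[
E(\tau)=\frac1{8\pi\operatorname{Im}\tau}-\frac1{24}+\sum_{r\geq1}\sigma_1(r)q^r
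\]
as an eigenform of weight $2$, level $1$ and trivial character, with $\alpha_E=1$ and $\beta_E=p$. From now on $F$ stands for $f$ or $E$, of weight $k_F$ and character $\chi_F$. When $F=E$, the ideal $\fN$ is to be read as $(1)$.

\begin{definition}
A Hecke character $\phi$ is \emph{adapted to $F$}, with \emph{index} $j\in\Z$, if there is an integer $c\geq1$ prime to $p\fN$ such that
\[
\phi((z))=\chi_F(z\bmod\fN)^{-1}\,z^{-k_F-j}\,\bar z^{\,j}\qquad\text{for all $z\in\cO_c$ prime to $c\fN$.}
\]
The least such $c$ is the \emph{conductor} of $\phi$, and $\kappa=k_F+2j$ is its \emph{weight}.
\end{definition}

Let $s_0=(k+\ell+m-2)/2$ and define
\[
\phi_0=(\psi_g/\psi_g')\Nm^{-1},\qquad \phi_1=\psi_g\psi_h\Nm^{-s_0},\qquad \phi_2=\psi_g\psi_h'\Nm^{-s_0}.
\]
The character $\phi_0$ is adapted to $E$, with index $j_0=\ell-2$ and conductor $c_0\mid N_g$. The remaining hypotheses of \cite{GG} are the following.

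\begin{assumption}\label{ass}
\begin{enumerate}[(1)]
\item The characters $\phi_1,\phi_2$ are adapted to $f$, with conductors $c_1,c_2$ prime to $D$. (This is the finite type condition of \cite[\S3.2]{GG}.)
\item The residual representation of $g$ is absolutely irreducible and $p$-distinguished.
\end{enumerate}
\end{assumption}

The indices of $\phi_1$ and $\phi_2$ are $j_1=(\ell+m-k-2)/2$ and $j_2=(\ell-m-k)/2$. Hence the three weights satisfy
\begin{equation}\label{eq:weights}
\kappa_1+\kappa_2=\kappa_0=2\ell-2 .
\end{equation}
Let $L$ be any number field containing the coefficients of $f,g,h$ and the values of $\phi_1,\phi_2$. It then contains the values of $\phi_0=\phi_1/(\phi_2'\Nm)$.

\subsection{The triple product $p$-adic $L$-function}
Consider the Hida family through the ordinary stabilization of $f$, and the families of theta series through the stabilizations $g_\alpha$ and $h_\alpha$. The last two are obtained by twisting $\psi_g$ and $\psi_h$ by powers of a Hecke character of type $(0,1)$ and conductor $\fpb$. Let $\Lp$ be the triple product $p$-adic $L$-function for Hsieh's test vectors, as in \cite[Theorem 2.4]{GG}; that is, the function of \cite[Theorem A]{Hsieh} divided by the congruence number of the family of $g$. It is analytic near the point $(k,\ell,m)$ corresponding to $(f,g,h)$ (for $\ell=1$, see \cite{BD}).

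\begin{theorem}[Hsieh]\label{thm:Hsieh}
If $m\geq2$ and $\ell\geq k+m$, then
\[
\Lp(k,\ell,m)^2=C\,4^{-\ell}\Big(\frac{\beta_g}{\alpha_g}\Big)^{\ord_pN}\,\frac{\cE^2}{\cE_g^2}\cdot\frac{\Gamma_{fgh}\,L(f\otimes g\otimes h,s_0)}{\langle g,g\rangle^2},
\]
where:
\begin{enumerate}[\indent $i)$]
\item $\cE=\prod(1-\beta_g\,xy\,p^{-s_0})$, the product being over $x\in\{\alpha_f,\beta_f\}$ and $y\in\{\alpha_h,\beta_h\}$;
\item $\cE_g=(1-\beta_g/\alpha_g)(1-\beta_g/p\alpha_g)$;
\item $\Gamma_{fgh}=\prod_{i=1,2}\Gamma_\C(k+j_i)\Gamma_\C(j_i+1)$, and $\langle g,g\rangle$ is the Petersson norm on $\Gamma_0(N_g)$;
\item $C\in\Q^\times$ is unchanged when $g$ and $h$ move in their families with $\ell$ and $m$ fixed modulo $2(p-1)$.
\end{enumerate}
\end{theorem}

The power of $\beta_g/\alpha_g$ is the inverse of the local epsilon factor in the modified Euler factor of \cite[\S1.3]{Hsieh}. It is not displayed in \cite{GG}, but it is needed when $p\mid N$.

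\subsection{Heegner cycles, the Stark unit and the theorem}\label{sec:cycles}
Choose $\Omega\in\C^\times$ so that $A=\C/\Omega\cO_K$ and $dz$ are defined over $\Qbar$, and $dz$ is a N\'eron differential at $p$. Given $c$, fix a generator of $\fN^{-1}\cO_c/\cO_c$. For each fractional $\cO_c$-ideal $\fa$ prime to $c\fp\fN$ it determines a point $t_\fa$ of order $N$ on $A_\fa=\C/\Omega\fa^{-1}$, and we put
\[
x_\fa=(A_\fa,t_\fa,dz).
\]
Modular forms are functions of such triples, normalized so that the value at $\tau$ is the value at $(\C/2\pi i(\Z+\Z\tau),\,2\pi i/N,\,dz)$. This also fixes the de Rham class $\omega_f$ on the Kuga--Sato variety $W_{k-2}$. All sums over $\fa$ run over representatives of $\Pic(\cO_c)$.

Suppose that $\ell=m=1$. Then $k$ is even, and the characters
\[
\psi_0=\psi_g/\psi_g',\qquad\psi_1=\psi_g\psi_h,\qquad\psi_2=\psi_g\psi_h'
\]
have finite order. Let $Z_\fa$ be the Heegner cycle in the fibre of $W_{k-2}$ over $x_\fa$. It is built from the graph of $c\sqrt{-D}$ if $k>2$, and it is $(x_\fa)-(\infty)$ if $k=2$. For $i=1,2$ take $c=c_i$ and put $Z_i=\sum_\fa\psi_i(\fa)Z_\fa$. The cycle $\tilde\Delta^{\bar\psi_i}_{k-2,0,c_i}$ of \cite{GG} is obtained from $Z_i$ by projecting to the $f$-component and averaging over $\ker\chi_f$. Neither operation changes the value at $\omega_f$ of the $p$-adic Abel--Jacobi map $\AJ$.

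By Assumption \ref{ass}, $\psi_0(\fpb)=\beta_g/\alpha_g\neq1$. Let $H$ be the ring class field of conductor $c_0$. By Dirichlet's theorem, the subspace of $L\otimes\cO_H^\times$ on which $\Gal(H/K)$ acts through $\psi_0^{-1}$ is a line, and the geometric Frobenius at $\fp$ acts on it as $\alpha_g/\beta_g$. The \emph{Stark unit} $u_{g_\alpha}$ of \cite{DLR} is a generator of this line. We have $\log_p(u_{g_\alpha})\neq0$ by the Baker--Brumer theorem \cite{Bru}.

\begin{theorem}[{Gatti--Guitart \cite[Theorem 3.2]{GG}}]\label{thm:main}
Suppose that $\ell=m=1$. There is $\lambda\in\Qbar^\times$ with $\lambda^2\in L$ such that
\[
\Lp(k,1,1)=\lambda\,\frac{\AJ(Z_1)(\omega_f)\,\AJ(Z_2)(\omega_f)}{\fg(\chi_f)\log_p(u_{g_\alpha})}.
\]
\end{theorem}

\begin{remark}\label{rem:pN}
If $p\mid N$, then $a_p(f)^2=\chi_f(p)p^{k-2}$, so $k=2$ by ordinarity. In this case we may, and do, assume that $\fp\mid\fN$. Indeed, the Atkin--Lehner operator at $p$ exchanges the Heegner points for the two choices of a prime above $p$ in $\fN$, and it only multiplies $\AJ(Z_i)(\omega_f)$ by an element of $L^\times$.
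\end{remark}

\section{Sums over CM points}\label{sec:sums}

We define the sums and compute their limits in \S\ref{sec:limit}. We recall what is known about them for $F=f$ in \S\ref{sec:cusp}, and we evaluate them for $F=E$ in \S\ref{sec:eis}.

\subsection{Passing to the limit}\label{sec:limit}
We will use repeatedly that
\begin{equation}\label{eq:units}
v^{n!/M}\longrightarrow1\qquad\text{for every unit $v\in\C_p$ and every fixed $M\geq1$.}
\end{equation}
For large $n$ define an unramified Hecke character of type $(n!,0)$ by $\nu_n(\fa)=z^{n!/h_K}$, where $\fa^{h_K}=(z)$. Then $\nu_n\nu_n'=\Nm^{n!}$. Put $\xi_n=\nu_n'/\nu_n$. Twisting an adapted character by $\xi_n$ adds $n!$ to its index and preserves its conductor. By \eqref{eq:units}, $\xi_n(\fa)\to1$ whenever $\fa$ is prime to $p$.

Let $\delta$ be the Shimura--Maass operator, which is $\frac1{2\pi i}\big(\frac{\partial}{\partial\tau}+\frac{\kappa}{\tau-\bar\tau}\big)$ in weight $\kappa$. On $p$-adic modular forms we have the operators $d=q\,\frac{d}{dq}$ and $V\colon q\mapsto q^p$. We view $F$ as a $p$-adic modular form through its $q$-series, and we write
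\[
F^{[p]}=(1-\alpha_FV)(1-\beta_FV)F=\sum_{p\nmid r}a_r(F)q^r .
\]
For $\phi$ adapted to $F$, of index $j$ and conductor $c$, define
\begin{align*}
S(F,\phi)&=\sum_\fa\phi(\fa)\Nm\fa^{-j}\,\delta^jF(x_\fa)&&(j\geq0),\\
S_p(F,\phi)&=\sum_\fa\phi(\fa)\Nm\fa^{-j}\,d^jF^{[p]}(x_\fa)&&(j\in\Z),\\
\fe(F,\phi)&=(1-\alpha_F\phi(\fpb))(1-\beta_F\phi(\fpb)).
\end{align*}
Each summand depends only on the class of $\fa$, because $\phi$ is adapted.

\begin{lemma}\label{lem:limit}
\begin{enumerate}[$i)$]
\item If $j\geq0$, then $S(F,\phi)$ is algebraic and $S_p(F,\phi)=\fe(F,\phi)S(F,\phi)$.
\item For every $j\in\Z$ and every fixed $a\geq1$, we have $S_p(F,\phi\xi_n^a)\to S_p(F,\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Shimura and Katz \cite[Proposition 1.12]{BDP1}, $\delta^jF(x_\fa)$ is algebraic and equal to $d^jF(x_\fa)$. (For $F=E$, apply it to $\Delta$ and use $\delta\Delta=-24E\Delta$.) The canonical subgroup of $A_\fa$ is $A_\fa[\fp]$, so $V$ replaces the lattice $\fa^{-1}$ by $p\fp^{-1}\fa^{-1}=\fpb\fa^{-1}$. That is,
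\begin{equation}\label{eq:V}
(VG)(x_{\fa\fpb})=G(x_\fa)
\end{equation}
for every $p$-adic modular form $G$. As $d^jV=p^jVd^j$, applying $V$ to $F$ multiplies the sum by $\phi(\fpb)$. This proves $i)$.

For $ii)$, take the ideals $\fa$ prime to $p$, so that the coefficients of the sum converge by \eqref{eq:units}. The series $d^{j+an!}F^{[p]}=\sum_{p\nmid r}r^{j+an!}a_r(F)q^r$ converges uniformly to $d^jF^{[p]}$. By the $q$-expansion principle, the values converge at any triple whose differential comes from an isomorphism of the formal group with $\widehat{\mathbb G}_m$. The differential of $x_\fa$ is a unit multiple $v$ of such a differential, and the additional factor $v^{-2an!}$ tends to $1$.
\end{proof}

\subsection{The cusp form}\label{sec:cusp}
Let $\phi$ be adapted to $f$, with index $j$, weight $\kappa$ and conductor $c$ prime to $D$. Choose an $\cO_c$-ideal $\fb$ prime to $pcN$ with $\fb\fN=(b)$, and put
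\[
w(\phi)=w_f\,\chi_f(\Nm\fb)^{-1}\phi(\fb)^{-1}\Nm\fb^{\,j}(-N)^{\kappa/2}b^{-\kappa}.
\]
Here $w_f$ is defined by $W_Nf^*=w_ff$, where $f^*$ is the conjugate newform. Since $N$ is squarefree, $w_f^2\,\fg(\chi_f)^2\in L^\times$ by \cite[Theorem 2.1]{AL}. Since $\xi_n((b))=(\bar b/b)^{n!}$ and $b\bar b=N\cdot\Nm\fb$, the definition gives
\begin{equation}\label{eq:w}
w(\phi\xi_n)=w(\phi)\,\xi_n(\fN).
\end{equation}

\begin{theorem}[Waldspurger, Bertolini--Darmon--Prasanna]\label{thm:W}
There is $C\in\Q^\times$, depending only on $f$, $K$ and $c$, such that for $j\geq0$
\[
w(\phi)S(f,\phi)^2=C\,(c\sqrt D)^{1-\kappa}\Big(\frac{2\pi}\Omega\Big)^{2\kappa}\Gamma_\C(k+j)\Gamma_\C(j+1)\,L(f/K,\phi,0).
\]
\end{theorem}

This is \cite[Theorem 5.4]{BDP1} for the character $\phi^{-1}$, written in our normalization. It is stated there for odd $cD$, a restriction that affects only the local term at $2$ in Waldspurger's formula. When $2\mid cD$ we have $2\nmid N$, so that term is the toric integral of a spherical vector. It is computed for all primes in \cite[\S3]{CST} and has the same shape.

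\begin{theorem}[Bertolini--Darmon--Prasanna, Castella]\label{thm:AJ}
If $\ell=m=1$, then for $i=1,2$ there is $C_i\in\Q^\times$ such that
\[
S_p(f,\phi_i)^2=C_i\,\fe(f,\phi_i)^2\,\AJ(Z_i)(\omega_f)^2 .
\]
\end{theorem}

For $p\nmid N$, this is the computation of \cite[\S3 and proof of Theorem 5.13]{BDP1}, which is valid for any conductor. It is transported from $W_{k-2}\times A^{k-2}$ to $W_{k-2}$ by the correspondence of \cite[\S4.1]{BDP2}.

For $p\mid N$ it is due to Castella \cite{Cas1} when $\chi_f=1$. Since $k=2$ in this case, it can be checked directly for any $\chi_f$. The function $\Phi(x)=\log_{\omega_f}((x)-(\infty))$ is analytic on each ordinary residue disc, and it satisfies $d\Phi=f$ and $U_p\Phi=a_p(f)p^{-1}\Phi$. Hence $(1-a_p(f)p^{-1}V)\Phi-d^{-1}f^{[p]}$ is constant on each disc and is killed by $U_p$. It vanishes because $U_p$ permutes the discs. Now sum over the points $x_\fa$ and use \eqref{eq:V}.

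\subsection{The Eisenstein series}\label{sec:eis}

\begin{lemma}\label{lem:E}
If $\phi$ is adapted to $E$, with index $j\geq0$, weight $\kappa$ and conductor $c$, then
\[
S(E,\phi)=\frac{\#\cO_c^\times}2\,(c\sqrt D)^{-j}\Big(\frac{2\pi}\Omega\Big)^{\kappa}\Gamma_\C(j+2)\,L^{(c)}(\phi,0).
\]
\end{lemma}

\begin{proof}
For a lattice $\Lambda$ of covolume $v$, differentiating Hecke's series for $E$ gives
\[
\delta^jE(\C/\Lambda,dz)=\frac{(j+1)!}2\Big(\frac\pi v\Big)^j\sum_{0\neq z\in\Lambda}\bar z^{\,j}z^{-j-2}|z|^{-2s}\Big|_{s=0}.
\]
The lattice $\fa^{-1}$ has covolume $c\sqrt D/(2\Nm\fa)$. As $\fa$ and $z\in\fa^{-1}$ vary, $z\fa$ runs $\#\cO_c^\times$ times over the invertible integral ideals of $\cO_c$. We obtain the stated formula with $L^{(c)}(\phi,s)$ replaced by $\sum_\fb\phi(\fb)\Nm\fb^{-s}$, where $\fb$ runs over all these ideals and $\phi(z\fa)=\bar z^{\,j}z^{-j-2}\phi(\fa)$.

This series is an Euler product, and its factor at a prime $q\mid c$ is $1$. Indeed, the nonunits of $\cO_c\otimes\Z_q$ form the set $q\,\cO_{c/q}\otimes\Z_q$. This set is stable under $(\cO_{c/q}\otimes\Z_q)^\times$, on which the local component of $\phi$ is nontrivial by the minimality of $c$. So the nonunits contribute zero.
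\end{proof}

\begin{lemma}\label{lem:unit}
If $\ell=1$, then $S_p(E,\phi_0)\in L^\times\cdot\log_p(u_{g_\alpha})$.
\end{lemma}

\begin{proof}
Let $U=\Delta/V\Delta$. From $\log(\Delta/q)=-24\sum\sigma_{-1}(r)q^r$ we see that $U^p/VU\equiv1\pmod p$ and that
\[
d^{-1}E^{[p]}=\sum_{p\nmid r}\sigma_{-1}(r)q^r=-\frac1{24p}\log\big(U^p/VU\big).
\]
By \eqref{eq:V}, the value $u_\fa=U(x_\fa)$ equals $\Delta(\fa^{-1})/\Delta(\fpb\fa^{-1})$. As $\phi_0=\psi_0\Nm^{-1}$ has index $-1$, a second use of \eqref{eq:V} gives
\[
S_p(E,\phi_0)=-\frac1{24}\Big(1-\frac{\psi_0(\fpb)}p\Big)\log_p(u),\qquad u=\sum_\fa\psi_0(\fa)\otimes u_\fa .
\]

By the theory of complex multiplication \cite[Chapter 12]{Lang}, each $u_\fa$ lies in $H$ and generates $\fpb^{12}\cO_H$, and the Artin symbol of $\fb$ sends $u_\fa$ to $u_{\fa\fb}$. Since $\sum_\fa\psi_0(\fa)=0$, it follows that $u$ lies in the line $L\cdot u_{g_\alpha}$. It remains to see that $u$ is nontrivial. We have
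\[
\sum_\fa\psi_0(\fa)\log|u_\fa|=(1-\psi_0(\fpb))\sum_\fa\psi_0(\fa)\log\big(\Nm\fa^{-6}|\Delta(\fa^{-1})|\big).
\]
By the classical Kronecker limit formula \cite[Chapter 20]{Lang} and the Euler product found in the proof of Lemma \ref{lem:E}, the last sum is a nonzero multiple of $L^{(c_0)}(\psi_0,1)\neq0$. As $\psi_0(\fpb)\neq1$, we are done.
\end{proof}

\section{A limit formula and the proof of the theorem}\label{sec:proof}

We now take the limit in Hsieh's formula. The next result holds for all $\ell,m\geq1$.

\begin{proposition}\label{prop}
There is $\gamma\in L^\times$ such that
\[
\fg(\chi_f)^2\,\Lp(k,\ell,m)^2\,S_p(E,\phi_0)^2=\gamma\,S_p(f,\phi_1)^2\,S_p(f,\phi_2)^2 .
\]
\end{proposition}

\begin{proof}
Let $g_n$ and $h_n$ be the theta series of $\psi_g(\nu_n')^4$ and $\psi_h(\nu_n')^2$. Their weights are $\ell_n=\ell+4\cdot n!$ and $m_n=m+2\cdot n!$. For large $n$ they belong to the families of $g$ and $h$, they lie in the range of Theorem \ref{thm:Hsieh}, and the corresponding points converge to $(k,\ell,m)$. The three characters attached to $(g_n,h_n)$ are
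\[
\phi_{0,n}=\phi_0\xi_n^4,\qquad\phi_{1,n}=\phi_1\xi_n^3,\qquad\phi_{2,n}=\phi_2\xi_n .
\]
Write $X_n\sim Y_n$ if $X_n=\gamma_nY_n$ for algebraic numbers $\gamma_n$ that converge in $\C_p$ to an element of $L^\times$. By \eqref{eq:units}, the powers of $2$, $c_i$ and $D$ that occur below are $\sim1$. Put $P_n=(2\pi/\Omega)^{4\ell_n-4}$.

\emph{The numerator.} The tensor product of the representations induced from $\psi_g$ and $\psi_h$ is the sum of those induced from $\psi_g\psi_h$ and $\psi_g\psi_h'$. Hence the central value $L_n$ of $L(f\otimes g_n\otimes h_n,s)$ equals $L(f/K,\phi_{1,n},0)L(f/K,\phi_{2,n},0)$. Moreover $w(\phi_1)w(\phi_2)\in\fg(\chi_f)^{-2}L^\times$. (The factor $b^{-\kappa_i}$ lies in $L$, since the values of $\phi_i$ generate a field containing $K$ unless $\kappa_i=0$.) Theorem \ref{thm:W}, with \eqref{eq:weights} and \eqref{eq:w}, therefore gives
\begin{equation}\label{eq:num}
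P_n\,\Gamma_{fg_nh_n}L_n\ \sim\ \fg(\chi_f)^{-2}\,\xi_n(\fN)^4\,S(f,\phi_{1,n})^2\,S(f,\phi_{2,n})^2 .
\end{equation}

\emph{The denominator.} Rankin's formula \cite[\S2]{Shi} says that
\[
\operatorname{Res}_{s=1}\sum_{r\geq1}\frac{|a_r(g_n)|^2}{r^{s+\ell_n-1}}=\frac{3\,(4\pi)^{\ell_n}\langle g_n,g_n\rangle}{\pi\,\Gamma(\ell_n)\,[\mathrm{SL}_2(\Z):\Gamma_0(N_g)]}.
\]
Away from $N_g$, this series has the Euler factors of $\zeta_K(s)L(\phi_{0,n},s-1)/\zeta(2s)$. Its factor at $q\mid N_g$ is $1$ or $(1-q^{-s})^{-1}$, independently of $n$. By the class number formula,
\[
\langle g_n,g_n\rangle=C'\,2^{-\ell_n}D^{-1/2}\,\Gamma_\C(\ell_n)\,L^{(N_g)}(\phi_{0,n},0)
\]
with $C'\in\Q^\times$ independent of $n$. We have $L^{(N_g)}(\phi_{0,n},0)\sim L^{(c_0)}(\phi_{0,n},0)$, because each extra factor $1-\phi_{0,n}(\fq)$ tends to $1-\phi_0(\fq)$, and $|\phi_0(\fq)|=\Nm\fq^{-1}\neq1$. So Lemma \ref{lem:E} gives
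\begin{equation}\label{eq:den}
P_n\,\langle g_n,g_n\rangle^2\ \sim\ S(E,\phi_{0,n})^2 .
\end{equation}

\emph{The limit.} The numbers $\phi_0(\fpb)$, $\phi_1(\fpb)$, $\phi_2(\fpb)$ equal $\beta_g/p\alpha_g$, $\beta_g\beta_hp^{-s_0}$, $\beta_g\alpha_hp^{-s_0}$, and the same holds for $(g_n,h_n)$. Thus the Euler factors of Theorem \ref{thm:Hsieh} for $(g_n,h_n)$ are
\[
\cE=\fe(f,\phi_{1,n})\,\fe(f,\phi_{2,n}),\qquad\cE_{g_n}=\fe(E,\phi_{0,n}).
\]
By Remark \ref{rem:pN}, the ideal $\fN\fp^{-\ord_pN}$ is prime to $p$. Since $\beta_{g_n}/\alpha_{g_n}=(\beta_g/\alpha_g)\xi_n(\fp)^{-4}$, we get
\[
(\beta_{g_n}/\alpha_{g_n})^{\ord_pN}\,\xi_n(\fN)^4\sim1 .
\]
Substitute \eqref{eq:num} and \eqref{eq:den} in Theorem \ref{thm:Hsieh}. The period $P_n$ cancels, and Lemma \ref{lem:limit} $i)$ absorbs the Euler factors. This leaves
\[
\fg(\chi_f)^2\,\Lp(k,\ell_n,m_n)^2\,S_p(E,\phi_{0,n})^2\ \sim\ S_p(f,\phi_{1,n})^2\,S_p(f,\phi_{2,n})^2 .
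\]
Let $n\to\infty$, and apply Lemma \ref{lem:limit} $ii)$ to the three sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $i=1,2$ the factor $\fe(f,\phi_i)$ lies in $L$. It is nonzero, because $|\phi_i(\fpb)|=p^{-k/2}$ while $|\alpha_f|,|\beta_f|\leq p^{(k-1)/2}$. Insert Theorem \ref{thm:AJ} and Lemma \ref{lem:unit} in Proposition \ref{prop}. We obtain the square of the required identity, with a constant in $L^\times$, and we take $\lambda$ to be the appropriate square root of that constant.
\end{proof}

\begin{remark}
Assumption \ref{ass} (2) is used only to have a function $\Lp$ as in Theorem \ref{thm:Hsieh}, and to know that $\alpha_g\neq\beta_g$. Whenever such a function is available for an Eisenstein series $g$, that is, for $\psi_0=1$, the proof still applies. The element $u$ of Lemma \ref{lem:unit} is then a generator of $\fpb^{12h_K}$, so its logarithm is a nonzero rational multiple of that of the $p$-unit used in \cite{DLR}.
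\end{remark}

\section{General unbalanced weights}\label{sec:general}

Suppose finally that $\ell,m\geq2$ and $k\geq\ell+m$, so that $p\nmid N$. Put $r=\ell+m-2$. For $i=1,2$ let $Z_i=\sum_\fa\phi_i(\fa)\Nm\fa^{(k-r)/2}Z_\fa$, where $Z_\fa$ is now the generalized Heegner cycle on $W_{k-2}\times A^r$ of \cite[\S4.1]{BDP2}. Let $\omega_A=dz$, let $\eta_A$ be the dual CM eigenclass, and put
\[
J_1=\AJ(Z_1)(\omega_f\wedge\eta_A^{\ell+m-2}),\qquad J_2=\AJ(Z_2)(\omega_f\wedge\omega_A^{m-1}\eta_A^{\ell-1}).
\]
The results of \cite{BDP1,BDP2} quoted for Theorem \ref{thm:AJ} give, in these weights, $S_p(f,\phi_i)^2=C_i\,\fe(f,\phi_i)^2J_i^2$ with $C_i\in\Q^\times$.

\begin{proposition}\label{prop:general}
Let $\mu=\Omega^{2-2\ell}\pi^{\ell-2}L(\phi_0,0)$. There is $\lambda\in\Qbar^\times$ with $\lambda^2\in L$ such that
\[
\Lp(k,\ell,m)=\lambda\,\frac{J_1J_2}{\fg(\chi_f)\,\mu}.
\]
\end{proposition}

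\begin{proof}
The index of $\phi_0$ is $\ell-2\geq0$. The factor $\fe(E,\phi_0)$ is nonzero, because $\beta_g/\alpha_g$ has complex absolute value $1$ and $p$-adic valuation $\ell-1>0$. Lemma \ref{lem:limit} $i)$ and Lemma \ref{lem:E} give $S_p(E,\phi_0)^2\in L^\times\mu^2$, and $\mu\neq0$ by Rankin's formula. Now apply Proposition \ref{prop} as in the proof of Theorem \ref{thm:main}.
\end{proof}

This is \cite[Proposition 4.4]{GG}, with the Gauss sum made explicit. It is the only information on $\Lp$ needed for the conditional result \cite[Theorem 4.14]{GG}, in whose setting $\fg(\chi_f)\in K$. We do not change the motivic part of that argument.

\end{document}
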